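\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\Mb}{\overline M}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Moduli spaces of sheaves on Enriques surfaces]{Hodge numbers of moduli spaces of sheaves on Enriques surfaces and the action of a loop algebra}
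\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hodge numbers of the odd dimensional Calabi--Yau manifolds that arise as moduli spaces of stable sheaves of even rank on an Enriques surface. The generating series involves an Appell--Lerch sum. The odd intersection cohomology of the associated Uhlenbeck space lies in the middle degree, and its Hodge numbers mirror those of the even part. The proof uses an action of the loop algebra of $\mathfrak{sl}_2$ on the twisted cohomology of a family of symmetric products.
\end{abstract}

\maketitle

\section{Introduction}

A moduli space of stable sheaves of odd rank on a general Enriques surface has the Hodge numbers of a Hilbert scheme of points (see \cite{Y1}). In even rank the geometry is different. Sacc\`a \cite{Sac} showed that one obtains Calabi--Yau manifolds in every odd dimension, and beyond dimension three their Betti numbers have remained unknown (see \cite[Remark 3.4]{O1} and \cite[Sect.\ 1.1]{O2}). In this paper we determine all of their Hodge numbers.

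Let $S$ be a very general complex Enriques surface. Fix a primitive class $\mathbf v$ of sheaves of even rank whose first Chern class is not numerically divisible by $2$, and write $-\chi(\mathbf v,\mathbf v)=2g-2\geq0$. Let $M_g$ be the moduli space of stable sheaves of class $\mathbf v$ and fixed determinant, for a generic polarization. It is a smooth irreducible projective variety of dimension $2g-1$ with trivial canonical bundle \cite{Sac,Y2,NY}. It is birational to the relative compactified Jacobian of a hyperelliptic linear system of genus $g$ \cite{Be,NY}, and by Kontsevich's theorem the two have the same Hodge numbers (see \cite{DL}). We do not treat first Chern classes divisible by $2$.

Put $[n]=(u^n-u^{-n})/(u-u^{-1})$ and
\begin{align*}
Z(u)&=\prod_{m\geq1}\frac1{(1-u^{-2}q^{2m})(1-q^{2m})^{10}(1-u^2q^{2m})},\\
R(u)&=\prod_{m\geq1}\frac1{(1-q^{2m-1})^8(1-u^{-2}q^{2m})(1-q^{2m})^{2}(1-u^2q^{2m})},\\
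I(u)&=R(u)\sum_{n\geq1}[2n]\,\frac{q^n\bigl(1-(-1)^nq^{n^2}\bigr)}{1-q^{2n}}.
\end{align*}

\begin{theorem}\label{T:main}
The Hodge numbers of $M_g$ are given by
$$
\sum_{g\geq1}\sum_{a,b}h^{a,b}(M_g)\,u^{a+b-2g+1}w^{a-b}q^g=Z(u)\bigl(I(u)+I(w)\bigr).
$$
\end{theorem}

\begin{corollary}\label{C:betti}
The series $\sum b_k(M_g)u^{k-2g+1}q^g$ equals $Z(u)(I(u)+I(1))$. Moreover, $h^1(M_g,T_{M_g})=10$ for all $g\geq2$.
\end{corollary}

Previously known were $h^{a,0}$, $b_2$, and the Hodge diamond of the threefold $M_2$ \cite{Sac}. The formula recovers these values (see Table 1). Oberdieck \cite{O2} conjectured an expression for the perverse Hodge numbers of the compactified Jacobians in which the Betti numbers enter as an unknown series. Corollary \ref{C:betti} supplies that series.

The factor $Z(u)$ comes from a contraction $M_g\to\Mb_g$ of Gieseker--Uhlenbeck type on a suitable birational model. The remaining factor reflects the following structure.

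\begin{theorem}\label{T:uhl}
\begin{enumerate}
\item $IH^{2k}(\Mb_g)$ is of type $(k,k)$, and
$$\sum_{g,k}\dim IH^{2k}(\Mb_g)\,u^{2k-2g+1}q^g=I(u).$$
\item $IH^k(\Mb_g)=0$ for odd $k\neq 2g-1$.
\item The part of $IH^{2g-1}(\Mb_g)$ of type $(k,2g-1-k)$ has the same dimension as $IH^{2k}(\Mb_g)$.
\end{enumerate}
\end{theorem}

The proof starts from the fact that the cohomology of $\Sym^i$ of a curve, with coefficients induced from a non-trivial local system of rank one, is an exterior power of $H^1$ (cf.\ \cite[Sect.\ 7]{H}). Applying this to $\PP^1$ and to the double covers in a hyperelliptic linear system, we split $IH^*(\Mb_g)$ numerically into pieces $W(i,g)$, $0\leq i\leq 2g$. Two functional equations determine the pieces with $i\neq g$. They say nothing about $i=g$. The same difficulty is known for the diagonal coefficients of affine multiple Dirichlet series \cite{Wh}, and our use of middle extensions is parallel to \cite{DP,Saw}.

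To reach the diagonal we lift the functional equations to an action of $\mathfrak{sl}_2[z,z^{-1}]$. The operators are twisted versions of those in \cite{FK,FFKM}; see also \cite{FGK}. Only the trivial composition factors are then undetermined. The main step, Theorem \ref{T:middle}, uses the Hodge--Riemann relations to place them in the middle degree. Their Hodge numbers are found by showing that tensoring with the $2$-torsion bundle $K_S$ acts trivially on cohomology, as in the theorem of Harder--Narasimhan for curves \cite{HN}.

In Section \ref{S:coh} we define the spaces $W(i,g)$ and prove that they are pure. The loop algebra action is constructed in Section \ref{S:loop}. Section \ref{S:count} compares $W$ with the moduli spaces by counting points. The vanishing theorem and the results above are proved in Section \ref{S:top}.

\section{Cohomology of moduli spaces and twisted symmetric products}\label{S:coh}

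\subsection{Definitions and the Uhlenbeck space}
Cohomology has rational coefficients, and direct images of constructible sheaves are derived. Tate twists are usually omitted. We normalize middle extensions $\IC$ to lie generically in degree $0$. On a smooth variety $Y$ we write $D^{\leq k}$ for ${}^pD^{\leq k+\dim Y}$, and similarly for $D^{\geq k}$. We use \cite{BBD,Sai} freely.

Fix an elliptic fibration $\pi:S\to\PP^1$. It has twelve nodal fibers, and two double fibers with smooth support over $0$ and $\infty$. Let $F_x$ be the reduced fiber over $x$, and put $\HH=R^1\pi_*\QQ$. The sheaf $\HH$ is an absolutely simple middle extension. Its only cohomology is $H^1(\PP^1,\HH)$, of dimension $8$ and type $(1,1)$.

We consider line bundles $L$ with $L\cdot F_0=1$, and call $g=\chi(L)$ the genus. Then $h^0(L)=\max(g,0)$, and $V=\pi_*L$ has rank $2$ and degree $g-2$. Fix $L_1$ of genus one, and put
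$$L_g=L_1((g-1)F_0),\qquad V_g=\pi_*L_g,\qquad B_g=|L_g|\simeq\PP^{g-1}.$$
Thus $V_{g+2}=V_g(1)$. A divisor or sheaf is \emph{vertical} if it is supported on fibers. Its \emph{degree} is the intersection number of its first Chern class with $L$. The \emph{slope} of a vertical sheaf is $\chi/\deg$. Since $\pi$ has no section, every $C\in|L|$ is the sum of an integral bisection and a vertical divisor. We write $C^\nu$ for the normalization of the bisection.

Call a sheaf $E$ \emph{horizontal} if $c_1(E)\cdot F_0=1$, and either $E$ has rank $0$ or it restricts to a line bundle on the generic fiber. It is \emph{$\tau$-stable} if its non-zero vertical subsheaves have slope $<\tau$ and its non-zero vertical quotients have slope $>\tau$. In rank $0$, Gieseker stability for a polarization $H$ is $\tau$-stability with $\tau=\chi(E)(H\cdot F_0)/(H\cdot L)$. Twisting by $\OO(F_0)$ changes $\chi(E)$ by one and preserves $\tau$-stability.

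From now on $M_g$ is the moduli space of $\tau$-stable sheaves $G$ of rank $0$, determinant $L_g$ and fixed $\chi$, with $\tau$ slightly larger than $1/2$. Let $\rho:M_g\to B_g$ be the Fitting support map. We have $G\not\simeq G\otimes K_S$, since otherwise $G$ would be a direct image from the K3 cover and $c_1(G)$ would be divisible by $2$. Hence
\begin{equation}\label{E:ext2}
\Ext^2(G,G)=0.
\end{equation}

Let $\Mb_g$ be the image of $M_g$ in the moduli space of semistable sheaves for $\tau=1/2$, with support map $\bar\rho$. The stable vertical sheaves of slope $1/2$ form an Enriques surface $S'\to\PP^1$ with the same Jacobian as $S$. Bridgeland's relative Fourier--Mukai transform \cite{Br} takes them to points. It takes the sheaves in $M_g$ to torsion free sheaves of rank two on $S'$, and the map $M_g\to\Mb_g$ then records the double dual and the cycle of singularities.

By Baranovsky \cite[Sect.\ 3]{Ba}, this map is semismall with irreducible fibers. (His hypothesis on the canonical class serves only to ensure smoothness of the expected dimension, which is \eqref{E:ext2} here.) The direct image of $\QQ_{M_g}$ is the sum of the direct images of
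\begin{equation}\label{E:bar}
\IC\Bigl(\Mb_{g-2\sum ka_k}\times\prod_k\Sym^{a_k}S'\Bigr)\Bigl[-\sum_k(4k-2)a_k\Bigr],\qquad a_1,a_2,\ldots\geq0.
\end{equation}
In particular, the series in Theorem \ref{T:main} is $Z(u)$ times the corresponding series for $IH^*(\Mb_g)$.

\subsection{Twisted symmetric products}
Let $\Sigma$ be the ruled surface of lines in $V$. There is a rational double cover $S\dashrightarrow\Sigma$, which is finite away from the fibers over $0,\infty$. It defines a local system $\LL$ of rank one off its branch curve. Let $\Delta(v)$ be the equation of the reduced branch curve; it is quartic in $v\in V$. Away from $0,\infty$ the branch curve is smooth. For general $v\in H^0(V)$, the form $\Delta(v)$ has $2g+2$ simple zeros.

Identify $\PP^i$ with the space of effective divisors $n$ of degree $i$ on $\PP^1$. Let $\mathbb E_i\to\PP^i$ be the vector bundle with fibers $V/V(-n)$. On a dense open subset of $\mathbb E_i$ there is a local system with fiber $\bigotimes_{x\in n}\LL_{[v(x)]}$ at $(n,v)$. Let $\KK_i$ be its middle extension. It is self-dual and invariant under multiplication of $v$ by units modulo $n$. It also \emph{factorizes}: near a divisor $n'+n''$ with $n',n''$ disjoint, it is the external product of the sheaves for $n'$ and $n''$.

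The restriction $\RR_i$ of $\KK_i$ to the zero section is pure, by the contraction principle. The direct image of $\IC(\LL)$ on $\PP^1$ is the part of $\pi_*\QQ$ on which the covering involution acts by $-1$. It follows that $\KK_1$ is the direct image of $\IC(\LL)$ from the blow-up of the zero section of $V$, and that $\RR_1=\HH[-1]$.

Let $K=K_{i,g}$ be the pull-back of $\KK_i$ to $\PP^i\times B_g$ under $v\mapsto v\bmod n$. For $g\gg i$ this map is smooth, so $K$ is a middle extension. Define
$$W^j(i,g)=H^{j+i+g-1}(\PP^i\times B_g,K),\qquad c(i,g)=\sum_j\dim W^j(i,g)u^j.$$
Self-duality of $\KK_i$ gives a morphism $K\otimes K\to\QQ$, and hence a pairing $\langle\ ,\ \rangle$ of $W^j(i,g)$ with $W^{-j}(i,g)$. Let $\eta$ and $h$ be the hyperplane classes of $\PP^i$ and $B_g$. Let $\VV$ be the local system of the groups $H^1(C)$, for smooth $C\in B_g$.

\subsection{Purity}

\begin{lemma}\label{L:push}
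Let $Y$ be smooth. Let $\LL'$ be a local system of rank one and order two on the complement of a divisor in $\PP^1\times Y$ which is finite over $Y$. Suppose $\LL'$ is non-trivial on every fiber, and let $\VV'$ be the generic local system of its first intersection cohomology groups. Then the middle extension of $\Sym^i\LL'$ on $\PP^i\times Y$ has direct image $\IC(\Lambda^i\VV')[-i]$ on $Y$.
\end{lemma}

\begin{proof}
Let $\mathbb A$ be a local system on a dense open subset of $Y$, and put $\mathcal I=\IC(\LL'\otimes\pr^*\mathbb A)$ on $\PP^1\times Y$. No subobject or quotient of $\mathcal I$ is pulled back from $Y$. So $\pr_*\mathcal I$ lies in a single perverse degree.

A simple subobject $\mathcal P$ of $\pr_*\mathcal I$ with support $Y'\neq Y$ would give, by adjunction, an embedding of $\pr^*\mathcal P$ in the lowest possible perverse cohomology sheaf of the $!$-restriction of $\mathcal I$ to $\PP^1\times Y'$. On a general fiber, off the divisor, that sheaf is a sum of copies of $\LL'$. This is impossible. The dual argument excludes quotients, so $\pr_*\mathcal I=\IC(\VV'\otimes\mathbb A)[-1]$. Apply this $i$ times on $(\PP^1)^i\times Y$ and take invariants of the symmetric group.
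\end{proof}

\begin{proposition}\label{P:pure}
Let $\pr:\PP^i\times B_g\to B_g$ be the projection.
\begin{enumerate}
\item For $g\gg i$, $\pr_*K=\IC(\Lambda^i\VV)[-i]$.
\item For every $g\geq1$, $\pr_*K[i+g-1]$ is a pure Hodge module, polarized by the pairing above with the usual sign. It vanishes for $i>2g$.
\end{enumerate}
In particular, $W(i,g)$ is pure, and $h$ satisfies hard Lefschetz and the Hodge--Riemann relations on it.
\end{proposition}

\begin{proof}
Part (1) is Lemma \ref{L:push}. Part (2) is local near a non-zero $v\in H^0(V)$, with curve $C$. We will exhibit $\pr_*K$ as a non-characteristic restriction.

\emph{Step 1.} Choose general points $y_1,\ldots,y_N\in\PP^1$ with $N\gg i$, and let $\ell$ be their equation. Let $Y$ be a small ball around $\ell v$ in $H^0(V(N))$, and put $Y_0=Y\cap\ell H^0(V)$. For $w\in Y$, the form $\Delta(w)$ has four zeros in a small disk around each $y_a$. So the pull-back of $\LL$ by $w$, restricted to the outside of these disks, extends to a local system $\LL'$ which is unramified inside them. Let $K'$ be the middle extension of $\Sym^i\LL'$ on $\PP^i\times Y$. By Lemma \ref{L:push}, its direct image is $\mathcal P[-i]$, where $\mathcal P=\IC(\Lambda^i\VV')$ and $\VV'$ has rank $2g$.

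The restriction of $K'$ to $\PP^i\times Y_0$ is $K$. To see this, repeat the construction with $w+\ell\theta$ in place of $w$, where $\theta\in V/V(-n)$ is a small extra parameter. By factorization, the resulting middle extension is locally the pull-back of some $\KK_{i'}$ under $(n,\theta,w)\mapsto(n',w+\ell\theta\bmod n')$, where $n'$ is the part of $n$ outside the disks. This map is a submersion both on $\{\theta=0\}$ and on $\{w\in Y_0\}$. Both restrictions are therefore middle extensions. The first is $K'$ and the second is the pull-back of $\KK_i$. Now restrict to the intersection.

\emph{Step 2.} The curve of $w$ is obtained from the double cover defined by $\LL'$ by replacing the two disks over each $y_a$ with a surface of genus one. Since $C^\nu$ is connected, these two disks can be joined by a path avoiding the singular points of $C$. The monodromy on $Y$ fixes such paths, and so $\VV'$ is a direct summand of the local system $\VV$ of $B_{g+2N}$. By the decomposition theorem, a shift of $\mathcal P$ is a summand of $\rho_*\QQ_{M_{g+2N}}$. Every covector in its singular support thus annihilates the image of $d\rho$ at some sheaf $G$ (see \cite[5.4.4]{KS}).

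For $G$ with support $C_w$, the derivative of the Fitting support is a generic isomorphism $\mathcal Ext^1_\pi(G,G)\to\pi_*\OO_{C_w}(C_w)$. Let $\mathcal C(G)$ be its cokernel. By \eqref{E:ext2} and the Leray sequence, $\mathcal Ext^2_\pi(G,G)=0$ and $H^1(\mathcal Ext^1_\pi(G,G))=0$. Hence $\mathcal C$ commutes with base change, and
\begin{equation}\label{E:coker}
\operatorname{coker}(d\rho)_G=H^0(\PP^1,\mathcal C(G)).
\end{equation}
Write $\mathcal C=\mathcal C^{in}\oplus\mathcal C^{out}$ for the parts inside and outside the disks.

By Step 1, each covector in the singular support of $\mathcal P$ factors through reduction modulo a divisor of degree $\leq i$ outside the disks. The curve $C_w$ is singular over the disk around $y_a$ only along the smooth hypersurface where $w$ has a zero $y$ in that disk. The conormal to this hypersurface factors through $w(y)$. As $N\gg i$, it is not in the singular support. So no component of the singular support lies over the hypersurface. The general covector of each component therefore factors through $H^0(\mathcal C^{out}(G))$ for some $G$. Since $\rho$ is proper, the same holds for every covector.

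\emph{Step 3.} Let $w=\ell v$. Replace $G$ near the fibers over the $y_a$ by a line bundle on $C$. This gives a stable sheaf $G'$ with support $C$ and $\mathcal C(G')=\mathcal C^{out}(G)$. By \eqref{E:coker} for $G'$, the tangent space of $Y_0$ surjects onto $H^0(\mathcal C^{out}(G))$. Thus $Y_0$ is non-characteristic for $\mathcal P$. Restrict one hyperplane at a time. At each step the vanishing cycles are zero, so the restriction is the nearby cycle module, with trivial monodromy. It is pure and carries the induced polarization \cite{Sai}.
\end{proof}

\subsection{A functional equation}
Each statement we need involves finitely many $(i,g)$. We may therefore spread everything out over a finitely generated ring and specialize to sufficiently large finite fields. Let $\kappa$ be the cardinality of such a field, and let $K(n,v)$ be the trace function of $\KK_i$. It is a product of local factors over the points of $n$.

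These local factors are the same for $L$ and $L(F_0)$. Indeed, on the formal neighborhood of $F_0$, translate by a $2$-torsion section of the Jacobian other than the one that defines the double fiber. This preserves $L$ on the generic fiber but not on $F_0$, so it carries $L$ to $L(F_0)$. The same applies at $\infty$. In particular,
$$\widetilde R=\sum_i\widetilde R_iq^i,\qquad \widetilde R_i=\sum_j\dim H^{2i+j}(\PP^i,\RR_i)u^j,$$
does not depend on $g$. We will see in Section \ref{S:count} that $\widetilde R=R$.

The determinant and the residue give a symplectic form on $V/V(-n)$, well defined up to units. Normalize the finite Fourier transform by the factor $\kappa^{-i}$. If $V'\subset V$ has $\det V'=\det V(-n)$, then $V'/V(-n)$ is Lagrangian and its indicator function is its own transform. For reduced $n$, the function $K(n,\cdot)$ is a combination of such indicators, by the description of $\KK_1$. The Fourier--Deligne transform preserves simple perverse sheaves \cite{La}. Hence
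\begin{equation}\label{E:fourier}
K(n,\cdot)\ \text{ is its own Fourier transform, for every } n.
\end{equation}
Poisson summation now gives
$$\sum_{v\in H^0(V_g)}K(n,v)=\kappa^{g-i}\sum_{v\in H^0(V_{2i-g})}K(n,v).$$
Separate the term $v=0$, sum over $n$, and use purity. We obtain
\begin{equation}\label{E:reflect}
c(i,g)=[g-i]\widetilde R_i+c(i,2i-g),\qquad g\geq i,
\end{equation}
together with the corresponding identity of Frobenius eigenvalues.

\section{Action of the loop algebra on twisted cohomology}\label{S:loop}

\subsection{General construction}
Let $\ell_x$ be a linear form vanishing at $x\in\PP^1$. For $a,k\geq0$ put $c=a+2k-1$ and
$$\mu_{a,k}:\PP^i\times B_g\times\PP^1\longrightarrow\PP^{i+a}\times B_{g+2k},\qquad(n,v,x)\mapsto(n+ax,\ell_x^kv).$$
This map is finite, with image of codimension $c$. The map $\nu_{a,k}=(\mu_{a,k},x)$ is a closed embedding.

All sheaves in this section are pulled back from bundles of jets, in which $v$ is remembered, up to scalars, only modulo $n$ plus multiples of the auxiliary points. \emph{We construct all morphisms, and prove all identities, on these bundles.} They then pull back to every $g$. Locally the bundles of jets do not depend on $g$, and for $g\gg0$ the maps to them are smooth with connected fibers. So in estimating perverse degrees we may treat $K$ as a factorizable middle extension. For $c\geq1$ this gives
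\begin{equation}\label{E:amp}
\mu_{a,k}^*K\in D^{\leq c-1},\qquad\mu_{a,k}^!K\in D^{\geq c+1}.
\end{equation}

Let $\mathcal L$ be $\QQ$ or $\HH$. A \emph{lowering morphism of type $(a,k)$}, where $c\geq1$, is a morphism
$$\psi:\mu_{a,k}^*K\longrightarrow K\boxtimes\mathcal L[1-c].$$
By \eqref{E:amp}, it is determined by the map it induces from the generic stalk of $\mathcal H^{c-1}(\mu_{a,k}^*K)$. Conversely, a generic map that preserves weights extends, because the top weight quotient of the top perverse cohomology sheaf is semisimple. The Verdier dual of $\psi$ is a morphism
$$\psi^*:\nu_{a,k*}(K\boxtimes\mathcal L)\longrightarrow K\boxtimes\QQ[c+3].$$
Multiplying by $\gamma\in H^*(\PP^1,\mathcal L)$ and integrating over $x$, we obtain adjoint operators $\psi(\gamma)$ and $\psi^*(\gamma)$ on $W=\bigoplus W(i,g)$.

There are three basic examples. For the types $(0,1)$ and $(2,0)$, $K$ is generically a local system along the image. The identity of this local system defines $f_0$ and $f_1$, respectively. We write $e_0=f_0^*$ and $e_1=f_1^*$, and omit $\gamma$ when $\gamma=1$. For the type $(1,1)$, the equality $\RR_1=\HH[-1]$ defines a morphism with $\mathcal L=\HH$. Fix $\lambda\in H^1(\PP^1,\HH)$ with $\lambda^2\neq0$, and let $\varphi$ be the resulting operator.

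The operators $e_a,f_a$ preserve the degree $j$, while $\varphi,\varphi^*$ raise it by one. Since $\mu_{a,k}^*h=h+k\,\pt$ and $\mu_{a,k}^*\eta=\eta+a\,\pt$, we have
\begin{equation}\label{E:h}
[h,e_0(\gamma)]=e_0(\gamma\,\pt),\qquad[h,e_1]=[h,f_1]=[\eta,e_0]=0.
\end{equation}

\begin{lemma}\label{L:comm}
Let $\psi,\psi'$ be lowering morphisms of types $(a,k),(a',k')$, with codimensions $c,c'$.
\begin{enumerate}
\item If one of them has constant coefficients, then $[\psi(\gamma),\psi'(\gamma')]=\psi''(\gamma\gamma')$ for a lowering morphism $\psi''$ of type $(a+a',k+k')$.
\item Let $\iota$ be the inclusion of the locus of $(n,v,x)$ on which
$$\sigma(n,v,x)=(n+(a-a')x,\ell_x^{k-k'}v)$$
is defined. Then $[\psi(\gamma),\psi'^*(\gamma')]$ is obtained by integrating $\gamma\gamma'$ against a canonical morphism $\sigma^*K\otimes\mathcal L'\to\iota^!(K\boxtimes\mathcal L)[2-c+c']$.
\end{enumerate}
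\end{lemma}

\begin{proof}
Let $\psi$ act at $x$ and $\psi'$ at $y$. In (1), both products come from morphisms to $K\boxtimes\mathcal L\boxtimes\mathcal L'[2-c-c']$ with the same source. In (2), both come from morphisms to $K\boxtimes\mathcal L\boxtimes\QQ[4-c+c']$. Their source is the pull-back of $K\boxtimes\mathcal L'$ to the closed set on which $(n+ax-a'y,\ell_x^k\ell_y^{-k'}v)$ is defined.

Off the diagonal $x=y$, the negative $\mathcal Ext$ sheaves between source and target vanish, by \eqref{E:amp} and factorization. The two morphisms agree locally there, again by factorization, and so they agree on $x\neq y$. Their difference therefore lifts uniquely to a morphism with supports on the diagonal. The $!$-restriction to the diagonal lowers the shift by two.
\end{proof}

Because the negative $\mathcal Ext$ sheaves vanish, these constructions are unique up to a contractible choice. They are thus compatible with factorization as maps of complexes, and not only up to homotopy. We will use this to compute multiplicities along the divisors
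$$E_1=\{x\in n\},\qquad E_2=\{\Delta(v)(x)=0\}.$$
Their classes are $\eta+i\,\pt$ and $4h+(2g+2)\pt$.

\begin{lemma}\label{L:div}
Let $E$ be $E_1$ or $E_2$. A morphism $K\boxtimes\QQ\to K\boxtimes\QQ[2]$ with a null-homotopy off $E$ is the cup product with a divisor supported on $E$. Its multiplicities are determined near the generic points of $E$.
\end{lemma}

\begin{proof}
The data give a morphism $\iota^*(K\boxtimes\QQ)\to\iota^!(K\boxtimes\QQ)[2]$ on $E$, with source in $D^{\leq0}$ and target in $D^{\geq0}$. Since $E$ is finite over $\PP^i\times B_g$, the source has no perverse quotient with smaller support. So the morphism is determined generically, where it is a scalar on each component.
\end{proof}

\subsection{The relations}

\begin{proposition}\label{P:rel}
We have $[f_1,e_0]=[f_0,e_1]=0$ and
$$[f_0(\gamma),e_0(\gamma')]=-\tfrac14[f_1(\gamma),e_1(\gamma')]=\int_{\PP^1}\gamma\gamma'\bigl(2h-\eta+(g-i)\pt\bigr).$$
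\end{proposition}

\begin{proof}
For $[f_1,e_0]$, the morphism of Lemma \ref{L:comm}(2) goes from $\mu_{2,0}^*K\in D^{\leq0}$ to $\mu_{0,1}^!K\in D^{\geq2}$, so it vanishes. The relation $[f_0,e_1]=0$ is its adjoint.

The other two commutators come from morphisms $K\boxtimes\QQ\to K\boxtimes\QQ[2]$. First replace $K$ by the constant sheaf. The two products are then the Euler classes of a section of a rank two bundle $U$, and of the same section multiplied by $(x-y)^d$. Their difference is the direct image from the diagonal of $d(c_1(U)+2d\,\pt)$. For $f_0,e_0$ the section is $v(y)$ and $d=1$, which gives $2h+g\,\pt$. For $f_1,e_1$ the section is the $1$-jet of $n$ at $y$ and $d=2$, which gives $4[E_1]+4\pt$.

For $f_0,e_0$ this computation is valid for $K$ off $E_1$, so by Lemma \ref{L:div} the correction is a multiple of $[E_1]$. Over reduced $n$, the sheaf $K$ is a direct image from the space of pairs $v\in V'\subset V$ with $\det V'=\det V(-n)$, and the coefficients there depend only on $V'$. By generic uniqueness, $f_0$ and $e_0$ are induced by the constant coefficient morphisms for $V'$. Since $c_1(V')=c_1(V)-[E_1]$, the class is $2h+g\,\pt-[E_1]$.

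For $f_1,e_1$ the computation is valid off $E_2$. At each generic point of $E_2$ the local model is a simple zero of $\Delta(v)$ away from $n$. So the correction is $\beta[E_2]$ for an absolute constant $\beta$. Take $i=0$ and $v$ general. Then $f_1e_1(1)$ is the self-intersection of the diagonal in $\Sym^2\PP^1$ with twisted coefficients. This is twice the Euler characteristic of $v^*\LL$, namely $-4g$. Hence $4+\beta(2g+2)=-4g$, and $\beta=-2$.
\end{proof}

Let $\g=\mathfrak{sl}_2$, with raising and lowering elements $\mathsf x,\mathsf y$. For $\xi\in\g$ write $\xi_r=\xi\otimes z^r$.

\begin{corollary}\label{C:loop}
The formulas $\mathsf x_0=f_1/2$, $\mathsf y_0=-e_1/2$, $\mathsf y_1=f_0$, $\mathsf x_{-1}=-e_0$ define an action of $\g[z,z^{-1}]$ on each $W^j$. The space $W(i,g)$ has weight $g-i$. The form $(\ ,\ )=(-1)^{\lfloor(i+g-1)/2\rfloor}\langle\ ,\ \rangle$ is contravariant, that is, $\mathsf x_r$ is adjoint to $\mathsf y_{-r}$.
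\end{corollary}

\begin{proof}
Only the Serre relations remain. The stalks of $\KK_a$ are bounded, so
\begin{equation}\label{E:nil}
\text{lowering morphisms of type $(a,k)$ vanish for $k\gg a$.}
\end{equation}
By Lemma \ref{L:comm}(1), $\ad f_0$ is nilpotent on $f_1$. Also $\ad f_1$ is nilpotent on $f_0$, since $0\leq i\leq2g$. The Serre relations for $f_0,f_1$ now follow from the theory of $\mathfrak{sl}_2$. Those for $e_0,e_1$ are their adjoints.
\end{proof}

\subsection{Characters}
Put $c_n=\sum_gc(g-n,g)q^g$. Then $c_{-n}=c_n$ by Corollary \ref{C:loop}, and \eqref{E:reflect} gives
\begin{equation}\label{E:cn}
c_n=\widetilde R\,\frac{[n]q^n}{1-q^{2n}},\qquad n\geq1.
\end{equation}

We recall some facts about modules with finite dimensional graded pieces and grading bounded below (see \cite{Ka}). A vector is \emph{singular} if it is killed by $z\g[z]$. The Sugawara operators $\mathsf L_m$ satisfy $[\mathsf L_m,\xi_r]=-r\xi_{m+r}$. At level zero, $\mathsf L_0$ acts by $n(n+2)/8$ on a singular $\g$-module of highest weight $n$.

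The character of such a module is a combination of characters of Weyl modules, which are induced from irreducible $\g$-modules. By the Jacobi triple product, the coefficient of the Weyl module of highest weight $n$ is
$$m_n=\sum_{l\in\mathbb Z}(-1)^lq^{l(l+1)}c_{n-2l}.$$
The proper submodules of this Weyl module have composition factors of highest weights $n'$ with $n'(n'+2)-n(n+2)\in8\mathbb Z_{>0}$. Hence for $n=0,1,3$ the series $m_n$ is also the multiplicity of the simple module of highest weight $n$.

Substitute \eqref{E:cn}. Pair $l$ with $1-l$ in $m_1$, and with $3-l$ in $m_3$. The denominators cancel, and the triple product gives
\begin{align}
m_1&=q\widetilde R\sum_{l\geq0}(-1)^l[2l+1]q^{l(l+1)}\notag\\
&=q\widetilde R\prod_{m\geq1}(1-u^{-2}q^{2m})(1-q^{2m})(1-u^2q^{2m}),\label{E:m1}\\
m_3&=q^3\widetilde R\sum_{l\in\mathbb Z}(-1)^l[2l+3]q^{l(l+1)}=q^2(u^2+u^{-2})m_1.\label{E:m3}
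\end{align}
Let $T=\bigoplus T^j\subset W$ be the space of singular $\g$-invariant vectors. It is the generalized kernel of $\mathsf L_0$, so $T^j$ is dual to $T^{-j}$. Its character is $m_0$, and therefore
\begin{equation}\label{E:c0}
c_0=\operatorname{ch}T+\widetilde R\sum_{l\geq1}(-1)^{l-1}\frac{[2l]q^{l(l+1)}}{1-q^{2l}}.
\end{equation}

\subsection{Operators of degree one}
Let $a_+,a_-$ be the standard basis of the two dimensional representation of $\g$. We identify its symmetric square with $\g$.

\begin{proposition}\label{P:phi}
There are operators $\varphi_n(a):W^j\to W^{j+1}$, for $n\in\mathbb Z$ and $a\in\QQ^2$, which lower $g$ by $2n$ and have the following properties.
\begin{enumerate}
\item $[\xi_r,\varphi_n(a)]=\varphi_{n+r}(\xi a)$. Up to a fixed non-zero constant, the adjoint of $\varphi_n(a_\pm)$ is $\pm\varphi_{-n}(a_\mp)$.
\item $[\varphi_m(a),\varphi_n(b)]=\det(a,b)P_{m,n}+(m-n)A_{m+n}(ab)$, where $P_{m,n}$ commutes with $\g$. The operator $P_{n,-n}$ is a non-zero multiple of $h$, independent of $n$.
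\item $[\xi_r,A_k(\xi')]-A_{k+r}([\xi,\xi'])$ commutes with $\g[z,z^{-1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\psi=[f_1,\varphi]$, of type $(3,1)$. We have three relations.
\begin{itemize}
\item $[f_0,\varphi]=0$. It has type $(1,2)$, and $\KK_1$ has no stalk in degree $3$.
\item $[e_1,\varphi]=0$. The morphism of Lemma \ref{L:comm}(2) goes from $\mu_{0,1}^*K\in D^{\leq0}$ to $\nu_{1,0}^!(K\boxtimes\HH)[1]\in D^{\geq1}$.
\item $[e_0,\psi]=0$. It comes from a lowering morphism of type $(3,0)$, and $K$ is generically a local system along the image of $\mu_{3,0}$.
\end{itemize}
By \eqref{E:nil}, $\ad f_0$ is nilpotent on $\psi$. So $\psi$ is a finite vector for both simple root subalgebras, and it generates an integrable module under the adjoint action. This module contains $\varphi$. For each of the two subalgebras, $\varphi$ and $\psi$ are extreme vectors of two dimensional representations. Since $[f_0,e_1]=[f_1,e_0]=0$, this property passes to their images under the simple reflections. These images therefore span a copy of $\QQ^2[z,z^{-1}]$, with $\varphi=\varphi_1(a_-)$. We check below that $\varphi\neq0$.

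The operator $\varphi^*$ generates the adjoint module, so $[\mathsf y_2,\varphi^*]\neq0$. Now $\mathsf y_2$ has type $(2,2)$. By Lemma \ref{L:comm}(2), $[\mathsf y_2,\varphi^*]$ comes from a lowering morphism of type $(1,1)$, and is thus a multiple of $\varphi$. Hence the two modules coincide, and $\varphi^*$ is a multiple of $\varphi_{-1}(a_+)$. This gives the formula for adjoints.

(2), (3) The class $\lambda\otimes\lambda\in H^2(\PP^1,\HH\otimes\HH)$ is supported at any one general point $x$. So we may compute $[\varphi,\varphi^*]$ over a small disk around $x$. Off $E_1$ it is pulled back from the case $i=0$, where it is a multiple of $h$. By Lemma \ref{L:div},
$$[\varphi,\varphi^*]=\alpha h+\beta\eta,$$
with constants independent of $i$ and $g$. To find $\alpha$, describe $W(1,g+2)$ by the $\PP^g$-bundle $\{(l,v):v(x)\in l\}$ over $\Sigma$. The divisor $v(x)=0$ is a relative hyperplane, so $\varphi^*(1)=\pm h\lambda$ for $1\in W(0,g)$. Thus $\alpha=\pm\langle h\lambda,h^{g-1}\lambda\rangle=\pm\lambda^2\neq0$.

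Put $\omega_n=[\varphi_n(a_-),\varphi_{-n}(a_+)]$, and let $\mathsf D=\ad\mathsf y_1\ad\mathsf x_{-1}$. By (1), \eqref{E:h} and Proposition \ref{P:rel},
$$\mathsf D\omega_1=\omega_1-\omega_0=-\mathsf D\omega_0,\qquad \mathsf Dh=2h-\eta,\qquad\mathsf D\eta=0.$$
So $\omega_0$ is a combination of $h$ and $\eta$, and it is non-zero because $\omega_1$ is. The operator $2h-\eta=-\frac14[f_1,e_1(\pt)]$ has no $\g$-invariant component. Since $\omega_0$ is invariant, it is a non-zero multiple of $h$. It follows in turn that $\omega_1-\omega_0$ has no invariant component.

The commutator is an equivariant map from
$$\Lambda^2\bigl(\QQ^2[z,z^{-1}]\bigr)=\mathcal S\oplus(\g\otimes\mathcal A),$$
where $\mathcal S$ and $\mathcal A$ are the symmetric and antisymmetric Laurent polynomials in $z_1,z_2$. The element $\xi_r$ acts as $\frac12(z_1^r+z_2^r)\ad\xi$, plus $z_1^r-z_2^r$ times a map that exchanges the two summands. This last map takes $1$ to a non-zero multiple of $\xi$, and $\xi'$ to a non-zero multiple of $\operatorname{tr}(\xi\xi')$.

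We have just shown that the kernel of the commutator contains $\epsilon=(z_1-z_2)^2/z_1z_2\in\mathcal S$. Acting once and twice, we find that it contains $\g\otimes\epsilon\mathcal A$, and also $\epsilon(z_1^r-z_2^r)(z_1^{-r}-z_2^{-r})$ for all $r$. This proves (2). The operator in (3) is the image of an element of $\epsilon\mathcal S$, which the loop algebra maps into $\g\otimes\epsilon\mathcal A$.
\end{proof}

\section{Counting sheaves over finite fields}\label{S:count}

The goal of this section is the following

\begin{theorem}\label{T:compare}
\begin{enumerate}
\item The trace of Frobenius on $\bar\rho_*\IC(\Mb_g)$ at $[v]\in B_g$ is $\sum_nK(n,v)$.
\item $\widetilde R=R$. The group $H^{2k}(\PP^i,\RR_i)$ is of type $(k,k)$, and its Frobenius eigenvalues equal $\kappa^k$.
\end{enumerate}
\end{theorem}

All power series below are truncated at an arbitrary fixed order, and $\kappa$ is large in terms of that order. We state local results at a rational point $x$; other closed points are rational over an extension. Put $e=\deg F_x\in\{1,2\}$. A monomial $s^at^m$ at $x$ acts on functions of $(n,C)$ by convolution: it adds $ax$ to $n$, and it adds the vertical divisor of degree $m$ over $x$ to $C$.

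\subsection{Change of stability}
Let $J$ be horizontal of rank one, with torsion $\bigoplus Q_x$ and torsion free quotient $I_Y\otimes L'$. Put
$$n(J)=\pi_*[Y]+\sum_x(\deg Q_x-\chi(Q_x))\,x.$$
This divisor has degree $\chi(\det J)-\chi(J)$, and it is unchanged by vertical twists. If $J$ is $\tau$-semistable with $\tau\leq0$, then $n(J)$ is effective and it bounds both $Y$ and the torsion. So there are finitely many such $J$ with given $n(J)$ and determinant. For $\tau\ll0$ they are the torsion free ones.

\begin{lemma}\label{L:wall}
There are series $\Omega_x$ with the following properties.
\begin{enumerate}
\item The function $C\mapsto\#\rho^{-1}(C)$ is the convolution of $\prod\Omega_x(t)$ with the number of $0$-stable sheaves of rank $0$, support $C$ and fixed $\chi$.
\item The number of subschemes $Y\subset S$ with $\pi_*[Y]=n$ is the convolution of $\prod\Omega_x(s)$ with the number of $0$-stable $J$ of determinant $L$ and $n(J)=n$.
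\end{enumerate}
\end{lemma}

\begin{proof}
We first use the usual Hall algebra count at a wall $\tau$. A $\tau$-semistable sheaf is uniquely an extension of a $\tau^-$-stable sheaf $E$ by a semistable vertical sheaf $Q$ of slope $\tau$. It is also uniquely an extension of such a $Q$ by a $\tau^+$-stable sheaf $E$. In each case the relevant $\Ext^2$ vanishes by Serre duality. So the weighted number of extensions is $\kappa^{-\chi(E,Q)}$, and this is symmetric and depends only on $Q$ and the rank of $E$. Cancelling the series of the $Q$, we see that the counts for $\tau^-$ and $\tau^+$ agree. We may therefore count $0^-$-stable sheaves in both (1) and (2).

A $0^-$-stable sheaf has a unique $0$-stable subsheaf $E$ whose quotient $Q$ is semistable of slope $0$. A class in $\Ext^1(Q,E)$ arises in this way if and only if it is non-zero on every non-zero subobject of slope $0$. The functor $\Ext^1(-,E)$ is exact on the finite length category of such $Q$, and its value has dimension $\deg Q$ in both ranks. It is represented by an injective ind-object, which is determined by its socle. So the functor does not depend on $E$, and neither does the number of pairs of a sheaf $Q$ and such a class. Let $\Omega_x$ count these pairs over $x$ by degree.
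\end{proof}

\subsection{Triples}
A \emph{triple} is an exact sequence $0\to\OO\to J\to G\to0$ of sheaves with $J$ and $G$ both $0$-stable. Let $N_0(n,C)$ be the number of triples with $n(J)=n$ and $G$ supported on $C$. We will relax the definition in two ways.

A stable vertical sheaf $Q$ of slope $\leq0$ has $H^0(Q)=0$ unless $Q=\OO_{F_x}$. Dually, one of slope $\geq0$ has $\Ext^1(Q,\OO)=0$ unless $Q=\OO_{F_x}(F_x)$.

Suppose $J$ is $0$-stable. A non-zero section of $J$ extends to $\OO(D)$ for a unique maximal effective vertical divisor $D$, and then $J/\OO(D)$ is $0$-stable. So the number of pairs of a $0$-stable $J$ and a non-zero section up to scalars is
$$N=\prod_x(1-t^e)^{-1}*N_0.$$
The canonical map $J\to\det J=L$ sends a section to the equation of the support of its cokernel. The torsion of $J$ has no sections and $R^1\pi_*J=0$. Hence $\pi_*J\subset V$ has determinant $\det V(-n(J))$, and
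\begin{equation}\label{E:N}
N(n,v)=\#\{J\ \text{$0$-stable}:\ \det J=L,\ n(J)=n,\ v\in\pi_*J\}.
\end{equation}
We take this as the definition for all $v\in V/V(-n)$, including $v=0$. As $J=L$ away from $n$, the function $N$ is a product of local factors. By \eqref{E:N}, it is its own Fourier transform.

Dually, suppose $G$ is $0$-stable. A non-zero class in $\Ext^1(G,\OO)$ comes from $\Ext^1(G,\OO(-D))$ for a unique maximal $D$, and that extension is $0$-stable. So
$$N'=\prod_x(1-s^e)^{-1}*N_0$$
counts the pairs of a $0$-stable $G$ and a point of $\PP\Ext^1(G,\OO)$, with $\deg n=g-1-\chi(G)$.

Call a polynomial $P$ \emph{$d$-symmetric} if $P(s)=(\kappa s^2)^dP(1/\kappa s)$. The dual $G^\vee=\mathcal Ext^1(G,\OO)$ is again $0$-stable. We have $\Ext^1(G,\OO)=H^0(G^\vee)$ and $h^1(G^\vee)=h^0(G\otimes K_S)$. The Riemann--Roch argument for zeta functions of curves now shows that
\begin{equation}\label{E:zeta}
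(1-s)(1-\kappa s)\sum_nN'(n,C)s^{\deg n}
\end{equation}
is a $g$-symmetric polynomial. Its value at $s=1$ is the number of $0$-stable sheaves with support $C$ and fixed $\chi$.

We need a local form of this symmetry (cf.\ \cite{MY,MS}). Let $v$ be a germ at $x$ whose curve does not contain $F_x$. For $m\in e\mathbb Z_{\geq0}$, let $v_m$ be the germ obtained by adding the vertical divisor of degree $m$. Put $d(v)=\lfloor\frac12\operatorname{ord}_x\Delta(v)\rfloor$ if $e=2$, and $d(v)=0$ if $e=1$. The contribution of $v_m$ to $g-g(C^\nu)$ is $m+d(v)$. Let $\varepsilon=1,-1,0$ according as $x$ is split, inert or ramified in $C^\nu$. Define
$$Z_K(v)=\sum_{i,m}K(ix,v_m)s^it^m,$$
and similarly $Z_N(v)$ and $Z_{N'}(v)=Z_N(v)(1-t^e)/(1-s^e)$.

\begin{lemma}\label{L:local}
The coefficients of $t^m$ in $(1-\varepsilon s)Z_K(v)$ and in $(1-\varepsilon s)(1-s)Z_{N'}(v)$ are $(m+d(v))$-symmetric polynomials.
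\end{lemma}

\begin{proof}
Approximate $v_m$ to high order by a curve $C$ of large genus which is smooth away from $F_x$. At the other places, the local factors of $K$ and $N'$ are those of the $L$-polynomial and of the zeta function of $C^\nu$. For $N'$ this holds because the sheaves $J$ there are the $I_Y\otimes L$, where $Y\subset C$ does not contain the intersection of $C$ with a reduced fiber. So the two coefficients are the quotients by $L(C^\nu,s)$ of $\sum_nK(n,C)s^{\deg n}$ and of \eqref{E:zeta}.

By Proposition \ref{P:pure}(1), the first numerator is given by the stalks of the $\IC(\Lambda^i\VV)$. Near $C$, the local system $\VV$ is the orthogonal sum of the constant system $H^1(C^\nu)$ and a symplectic one of rank $2(m+d(v))$. The exterior powers of the latter give the required polynomial.

The second quotient is a rational function with the required symmetry. Its poles lie on $|s|=\kappa^{-1/2}$. Up to twists there are finitely many $G$ on $C$. Two extension classes for the same $G$, with $n$ supported at $x$, differ by a function on $C^\nu$ whose divisor lies over $x$ and has order $O(\deg n)$. Hence $N'(ix,C)=O(i)$, and there are no poles in $|s|<1$.
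\end{proof}

\subsection{Comparison of local factors}
Put $\vartheta=\kappa st$.

\begin{proposition}\label{P:local}
There is a series $\Gamma_0$ in $\vartheta^e$, depending on $x$ but not on $v$, such that $Z_N(v)=\Gamma Z_K(v)$, where
$$\Gamma(s,t)=\Gamma_0\prod_{r\geq0}\frac{(1-s^e\vartheta^{er})(1-t^e\vartheta^{er+e})}{(1-s\vartheta^{2r})(1-\kappa st^2\vartheta^{2r})}.$$
\end{proposition}

\begin{proof}
Put $\Gamma'=\Gamma\,(1-t^e)(1-s)/(1-s^e)$. For any $\Gamma_0$, the series $\Gamma$ and $\Gamma'$ are invariant, respectively, under
$$s^at^m\mapsto\kappa^{a-m}s^at^{2a-m}\qquad\text{and}\qquad s^at^m\mapsto\kappa^{m-a}s^{2m-a}t^m.$$
Let $V^m\subset V$ be the lattice of germs whose curve contains the vertical divisor of degree $m$. It has colength $m$, and its annihilator in $V/V(-ix)$ is $V^{2i-m}$. By \eqref{E:fourier}, the first substitution describes the Fourier transform of $s^at^m*K$. So the coefficient of $s^i$ in $\Gamma Z_K$ is a function on $V/V(-ix)$ equal to its own transform. By the second invariance, $(1-\varepsilon s)\Gamma'Z_K$ has the symmetry of Lemma \ref{L:local}.

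Suppose that $Z_N\equiv\Gamma Z_K$ modulo $s^i$. Let $\delta$ be the coefficient of $s^i$ in the difference, as a function on $V/V(-ix)$. It is its own Fourier transform. A $d$-symmetric polynomial divisible by $s^i$ vanishes when $d<i$. Applying this to $(1-\varepsilon s)((1-s)Z_{N'}-\Gamma'Z_K)$, and using induction on $m$, we get
\begin{equation}\label{E:delta}
\delta(v_m)=0\quad\text{if }m+d(v)<i.
\end{equation}

Assume $\delta\neq0$, and choose $v_m$ in its support with $m$ minimal. Then $\delta$ is supported on $V^m$, so it is invariant under translation by $V^{2i-m}$. If $m<i$, we may therefore alter $v$ in orders $\geq i-m$. Since the branch curve is smooth for $e=2$, we can arrange that $\operatorname{ord}\Delta(v)\leq i-m$. For either value of $e$ we then have $d(v)<i-m$, contrary to \eqref{E:delta}.

Hence $m\geq i$. The support and invariance properties now force $m=i$, and $\delta$ is a multiple of the indicator of $V^i$. At a double fiber the multiple is the same for $L$ and $L(F_x)$, by the translation in Section \ref{S:coh}. We remove $\delta$ by changing the coefficient of $\vartheta^i$ in $\Gamma_0$.
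\end{proof}

\begin{proof}[Proof of Theorem \ref{T:compare}]
Let $\zeta_x$ be the zeta function of $F_x$, and let $\zeta$ be that of $\PP^1$. Evaluate \eqref{E:zeta} at $s=1$ and use Lemma \ref{L:wall}(1). We find that $\#\rho^{-1}(C)$ is the convolution of $\sum_nK(n,C)$ with $\prod_x\Omega_x(t)\Gamma'(1,t)$. Write
$$\Omega_x(t)\Gamma'(1,t)=\Psi_x(t)\prod_{m\ \mathrm{even}}\zeta_x(\kappa^{m-1}t^m).$$
The last product is the contribution of the strata in \eqref{E:bar}. So the trace function of $\bar\rho_*\IC$ is
\begin{equation}\label{E:psi1}
\prod_x\Psi_x(t)*\sum_nK(n,C).
\end{equation}

Next take $v=0$ in \eqref{E:N}. This amounts to putting $t=1$ in $\Gamma$. By G\"ottsche's formula \cite{Go}, the subschemes over $x$ are counted by $\prod_m\zeta_x(y_m)$, where $y_m=\kappa^{m-1}s^m$. From the formula for $\Gamma$,
$$\Gamma(s,1)/\Gamma'(1,s)=\prod_{m\geq1}\zeta(y_m)^{(-1)^{m+1}}.$$
Lemma \ref{L:wall}(2) therefore gives
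\begin{equation}\label{E:psi2}
\Psi_x(s)\sum_iK(ix,0)s^i=\prod_{m\ \mathrm{odd}}\frac{\zeta_x(y_m)}{\zeta(y_m)}\prod_{m\ \mathrm{even}}\zeta(y_m).
\end{equation}
The right side is the local factor of the symmetric algebra on the pure complexes
$$\EE_m=\HH[1-2m]\quad(m\text{ odd}),\qquad\EE_m=\QQ[2-2m]\oplus\QQ[-2m]\quad(m\text{ even}),$$
where $\EE_m$ is placed on the small diagonal $\PP^1\subset\PP^m$. The cohomology of this algebra has Poincar\'e series $R$.

We claim that all $\Psi_x=1$. Otherwise write $\Psi_x=1+\gamma(x)t^m+\cdots$, with $m$ minimal such that $\gamma\not\equiv0$. By \eqref{E:psi2} and purity, $\gamma$ is the trace function of $[\EE_m]-[\EE'_m]$. Here $\EE'_m$ is the sum of the summands of $\RR_m$ supported on the small diagonal.

Take $g\gg m$, and consider the open set of curves with $g-g(C^\nu)\leq m$. There $\sum_nK(n,C)s^{\deg n}$ equals the corresponding polynomial for the $\IC(\Lambda^i\VV)[-i]$. Indeed, both are $L(C^\nu,s)$ times a polynomial of degree $\leq2m$, and they agree to order $2m$ by Proposition \ref{P:pure}(1). By \eqref{E:psi1}, the summands of $\bar\rho_*\IC$ with proper support on this open set have the class of
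$$\bigl([\EE_m]-[\EE_m']\bigr)\boxtimes\bigoplus_i\IC(\Lambda^i\VV)[-i],$$
where the second factor is taken in genus $g-m$. This must be the class of an actual self-dual pure complex. Consider the constituents that are constant along the second factor. We see that $[\EE_m]-[\EE'_m]$ is self-dual, and that the term of lowest degree in each of its isotypic components is effective. In particular, $\EE_m'$ involves no simple sheaf which is absent from $\EE_m$.

If $m$ is odd, then $\gamma$ is supported on $\{0,\infty\}$, so $\gamma=0$. If $m$ is even and $\gamma\neq0$, then $\EE_m'$ can only be a sum of copies of $\QQ[1-2m]$. In that case $\widetilde R$ and $R$ agree below order $q^m$, and the coefficient of $u^2q^m$ in $\widetilde R-R$ is $-1$. Formula \eqref{E:m1} with $R$ in place of $\widetilde R$ is independent of $u$. So the coefficient of $u^2q^{m+1}$ in $m_1$ is $-1$. This is impossible for a multiplicity, and the claim follows.

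This proves (1), and also (2) except for the Hodge type. By factorization and induction, it suffices to identify the summands of $\RR_m$ on the small diagonal as Hodge modules. In each degree they consist of one copy of $\QQ$ or $\HH$. They are therefore Tate twists of the standard Hodge modules.
\end{proof}

\section{Topology of the moduli spaces}\label{S:top}

\subsection{Positivity}
We now take real coefficients. By Theorem \ref{T:compare}, \eqref{E:m1} and \eqref{E:m3}, the series $m_1$ is independent of $u$, and $m_3$ has no term of degree $0$ in $u$. Thus
\begin{equation}\label{E:sing}
\begin{gathered}
\text{singular $\g$-modules of highest weight $1$ occur only in $W^0$,}\\
\text{and those of highest weight $3$ do not occur in $W^0$.}
\end{gathered}
\end{equation}
Let $X\subset W^0$ be the sum of the singular $\g$-modules of highest weight $1$. It is the generalized eigenspace of $\mathsf L_0$ for its least eigenvalue $3/8$ on the part of odd weight.

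\begin{proposition}\label{P:pos}
The form $(\ ,\ )$ is positive definite on $\bigoplus_{l\geq0}\mathsf L_{-1}^lX$.
\end{proposition}

\begin{proof}
For $g\gg i$, the Gysin sequence of the origin in $H^0(V_g)$ expresses $W(i,g)$ in terms of $H^*(\RR_i)[h]$ and its dual. So these spaces have only Hodge types $(k,k)$. The remaining Hodge types form a submodule of $W\otimes\mathbb C$ on which $e_0$ is locally nilpotent. An integrable module of level zero with grading bounded below is trivial. Hence the part of $W$ of odd weight has only types $(k,k)$.

By the Hodge--Riemann relations, the signature of $(\ ,\ )$ on $W^0(i,g)$, for $g-i$ odd, is now $\sum_j(-1)^{j/2}\dim W^j(i,g)$. So the signature character of the odd part of $W^0$ is obtained from the character of the odd part of $W$ by putting $u=\sqrt{-1}$. Its coefficient at the Weyl module of highest weight $1$ is $m_1$, since $m_1$ does not involve $u$.

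We claim that this coefficient is also the graded signature on the highest weight vectors of $X$. The signature character of a module is a signed sum of those of simple modules (see \cite{Vo}). It suffices to show that the signature character of the simple module of highest weight $n$, positive on its top, is the character of its Weyl module plus a combination of Weyl characters of highest weights $n'>n$.

We prove this at all real levels $k\geq0$, by induction on the depth. Up to a given depth the form on the Weyl module is positive definite for $k\gg0$. As $k$ decreases, the signature changes only by contributions of the positive layers of the Jantzen filtration. The same is true on passing to the simple quotient. A composition factor of such a layer at depth $l>0$ has $n'(n'+2)=n(n+2)+4(k+2)l$, and so $n'>n$. This proves the claim.

Thus signature equals dimension on $X$. The spaces $\mathsf L_{-1}^lX$ are mutually orthogonal. For $x\in X$, the norm of $\mathsf L_{-1}^lx$ is $l!\prod_{r=0}^{l-1}(r+\frac34)$ times that of $x$.
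\end{proof}

Call a sequence of $\g$-equivariant maps $p_n:\mathbb R^2\to W^j$, $n\in\mathbb Z$, \emph{primary} if $p_n=0$ for $n\ll0$ and
$$\xi_rp_n(a)=p_{n-r}(\xi a),\qquad r\geq0.$$
We have $\xi_re^{-y\mathsf L_{-1}}=e^{-y\mathsf L_{-1}}(\xi\otimes(z-y)^r)$. So a sequence is primary if and only if the coefficients of $e^{-y\mathsf L_{-1}}\sum p_ny^n$ are singular. By \eqref{E:sing}, primary sequences vanish for $j\neq0$. For $j=0$ they take values in the positive definite space of Proposition \ref{P:pos}. We put $(p,p')=\sum_\pm(p(a_\pm),p'(a_\pm))$.

\subsection{Vanishing outside the middle degree}

\begin{lemma}\label{L:inv}
For $x\in T$ the following are equivalent:
\begin{enumerate}
\item $x$ is killed by $\g[z,z^{-1}]$;
\item $x$ is killed by all $\varphi_n(a)$;
\item $x$ is killed by all $A_k(\xi)$.
\end{enumerate}
They imply $hx=0$.
\end{lemma}

\begin{proof}
If (1) holds, then $\varphi_n(\xi a)x=\xi_{-r}\varphi_{n+r}(a)x$, which vanishes for $r\gg0$. By Proposition \ref{P:phi}(2), condition (2) implies (3) and $hx=0$.

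Assume (3). The operator $[h,e_0]$ is a multiple of $A_{-1}(\mathsf x)$. It commutes with $e_0$ for reasons of weight, and with $h$ by \eqref{E:h}. So $h^Ne_0^kx=e_0^kh^Nx=0$ for a fixed $N$ and all $k$. For $g\gg i$ we have $c(i,g)=[g-i]\widetilde R_i$, so by hard Lefschetz $h^N$ is injective on $W^j(i,g)$. Hence $e_0^kx=0$ for $k\gg0$. Since $x$ has weight zero and $f_0x=0$, this forces $e_0x=0$.
\end{proof}

\begin{theorem}\label{T:middle}
$T^j=0$ for $j\neq0$.
\end{theorem}

\begin{proof}
For $x\in T^j$, the sequence $p_n(a)=\varphi_{-n}(a)x$ is primary, with values in $W^{j+1}$. If $j\neq-1$ it vanishes. Then $x$ is killed by the loop algebra and by $h$. Hard Lefschetz gives $T^j=0$ for $j\leq-2$, and duality gives the same for $j\geq2$. We also record that the loop algebra kills $T^1$. By duality it remains to show that $T^{-1}=0$.

Let $x\in T^{-1}$. By Lemma \ref{L:inv} and hard Lefschetz, it is enough to prove that $A_kx=0$ for all $k$. Suppose not, and take $k$ maximal with $A_kx\neq0$. By Proposition \ref{P:phi}(3), $\xi_rA_k(\xi')x\in T^1$ for $r>0$. As the loop algebra kills $T^1$, the Sugawara formula gives $\mathsf L_0A_kx=A_kx$.

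There is thus an equivariant map $y:\g\to W^{-1}$, with values in the generalized eigenspace of $\mathsf L_0$ for the eigenvalue $1$, which pairs non-trivially with $A_kx$. The vectors $\xi_1y(\xi')$ lie in $T^{-1}$ and are orthogonal to $T^1$, so they vanish. For $r>1$ the vectors $\xi_ry(\xi')$ vanish because $\mathsf L_0$ has no negative eigenvalues. Hence $y$ is singular.

We claim that there is a primary sequence $p'$ with
\begin{equation}\label{E:pp}
\varphi_{-n}(a)y(\xi)=\xi_{-1}p'_n(a)-p'_{n+1}(\xi a).
\end{equation}
For any primary $p'$, both sides transform in the same way under $\g[z]$, because the level is zero. So the first non-zero term of their difference is a singular equivariant map $\mathbb R^2\otimes\g\to W^0$. By \eqref{E:sing} it factors through $a\otimes\xi\mapsto\xi a$. We can cancel it by adding to $p'$ a primary sequence which begins at the next index. Continuing in this way proves the claim.

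Now let $n\gg0$, so that $\varphi_n$ kills $x$ and $y$. We apply Proposition \ref{P:phi} three times.

First, $(p_n,p_n)$ is a fixed multiple of $(x,P_{n,-n}x)$. It is therefore constant.

Second, for the same reason, the sum of the norms of the left side of \eqref{E:pp}, over orthonormal bases of $\mathbb R^2$ and $\g$, is constant. Expanding the right side shows that this sum is a non-zero multiple of
$$(p'_{n+1},p'_{n+1})-2(p'_n,p'_n)+(p'_{n-1},p'_{n-1}).$$
Hence $(p'_n,p'_n)=O(n^2)$. By Proposition \ref{P:pos} and the Cauchy--Schwarz inequality,
$$s_n:=(p'_{n+1},p_{n-k})=O(n).$$

Third, pair \eqref{E:pp} with $p_{n-k}(b)$. The right side gives $\frac12(\xi a,b)(s_{n-1}-s_n)$. On the left, the term $P_{n,k-n}$ contributes nothing, since it commutes with $\g$. What remains is $2n-k$ times a fixed matrix coefficient of $A_kx$ against $y$. For suitable $a,b,\xi$ this coefficient is non-zero. So $s_n$ grows quadratically, which is a contradiction.
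\end{proof}

\subsection{Proofs}
We need one more fact. The vanishing it gives was conjectured by Oberdieck \cite{O1}.

\begin{lemma}\label{L:chi}
Tensoring with $K_S$ acts trivially on $H^*(M_g)$, and $\chi(M_g,\Omega^a)=0$ for all $a$.
\end{lemma}

\begin{proof}
For every $C\in B_g$, the bundle $K_S|_C$ has degree zero on all components. So it lies in the connected group $\operatorname{Pic}^0(C)$, which acts on $\rho^{-1}(C)$. The involution therefore acts trivially on each $R^k\rho_*\QQ$. By the Leray sequence it is unipotent on $H^*(M_g)$, hence trivial. It has no fixed points, so the holomorphic Lefschetz formula gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:uhl}]
By Theorem \ref{T:compare}(1) and purity,
$$\sum_{g,k}\dim IH^k(\Mb_g)u^{k-2g+1}q^g=\sum_{n\in\mathbb Z}c_nu^n.$$
Use \eqref{E:cn}, \eqref{E:c0}, the equality $\widetilde R=R$, and $[n](u^n+u^{-n})=[2n]$. The right side becomes $I(u)+\operatorname{ch}T$. The series $I(u)$ involves only odd powers of $u$, which correspond to even cohomological degrees. By Theorem \ref{T:middle}, $\operatorname{ch}T$ is independent of $u$. This proves the formula in part (1) of Theorem \ref{T:uhl}, and also part (2).

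For $i\neq g$, the Frobenius eigenvalues on $W(i,g)$ are powers of $\kappa$, by \eqref{E:reflect} and Theorem \ref{T:compare}(2). For $j\neq0$ we have $T^{-j}=0$, so $W^j(g,g)$ is spanned by the images of $e_0$ and $e_1$. These operators are canonical and commute with Frobenius up to Tate twists. By \eqref{E:bar}, all Frobenius eigenvalues on $H^{2k}(M_g)$ therefore equal $\kappa^k$. Specialize $S$ to a number field. Chebotarev's theorem shows that the Galois representation $H^{2k}(M_g)(k)$ has trivial semisimplification. By the Hodge--Tate decomposition \cite{Fa}, $H^{2k}(M_g)$ is of type $(k,k)$. So is its summand $IH^{2k}(\Mb_g)$.

Let $I'(w)$ be the generating series for the Hodge numbers of $IH^{2g-1}(\Mb_g)$. By \eqref{E:bar}, the left side of Theorem \ref{T:main} equals $Z(u)(I(u)+I'(w))$. Lemma \ref{L:chi} says that $Z(u)(I(u)-I'(u))=0$. Hence $I'=I$, which proves part (3) and Theorem \ref{T:main}.
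\end{proof}

\begin{proof}[Proof of Corollary \ref{C:betti}]
For the first statement put $w=1$. Since the canonical bundle is trivial, $h^1(T_{M_g})=h^{2g-2,1}(M_g)$. This is the coefficient of $w^{2g-3}q^g$ in $I(w)$. For $g\geq3$ the terms $n=g,g-1,g-2$ in the sum defining $I$ contribute $1,8,1$, and the others contribute nothing. For $g=2$ the coefficient of $q^2$ in $I$ is $[4]+9[2]$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|cccccccc||}
\hline\hline
$g$&$\dim M_g$&$b_0$&$b_1$&$b_2$&$b_3$&$b_4$&$b_5$&$b_6$&$b_7$\\
\hline\hline
1&1&1&2&&&&&&\\
2&3&1&0&10&22&&&&\\
3&5&1&0&11&2&68&156&&\\
4&7&1&0&11&0&77&22&360&854\\
\hline\hline
\end{tabular}
\medskip
\caption{Betti numbers of $M_g$ up to the middle degree}
\end{table}

\end{document}
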